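\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb F}
\newcommand{\sett}[2]{\left\{ #1 \,\|\, #2 \right\}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}

\title{Explicit bipartite Ramsey graphs from symplectic polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we construct graphs that have no small dense subgraph, but do have an edge between any two moderately large sets of vertices.
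For fixed $s$, we obtain explicit $K_{s,s}$-free bipartite graphs with $t^{(1/2-o(1))s/\log_2 s}$ vertices on each side and no empty $t\times t$ subgraph.
This exponent is optimal up to a factor $O(\log s)$, whereas the expander mixing lemma cannot certify an exponent above $2$.
Analogous bounds hold for arbitrary forbidden graphs and uniform hypergraphs.

Adjacency is defined through collinearity in a symplectic polar space of even characteristic, and can be decided in polylogarithmic time.
The main new step makes the $2$-rank bound for partial ovoids applicable to two unrelated sets of vertices.
\end{abstract}

\section{Introduction}

A graph that avoids a fixed subgraph has large sets of vertices with no edges between them.
The graphs in which these sets are smallest are usually found by probabilistic means, and it is a classical problem to match them by explicit constructions.
Finite geometry is a rich source of candidates.
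Alon and Krivelevich \cite{AK} brought orthogonality graphs to the subject, and Bishnoi, Ihringer, and Pepe \cite{BIP} found denser examples on the anisotropic points of a quadric.
Adriaensen and De Boeck \cite{ADB} determined the exact spectra of the orthogonality graphs on all anisotropic points.
These graphs have no large cliques, and their spectra force an edge between any two large sets.
However, in a sparse graph on $N$ vertices, this argument says nothing about sets with fewer than $\sqrt N$ elements.
Our aim is to reach sets of nearly the smallest possible size.

Two Ramsey numbers are relevant.
The number $R(s,t)$ is the least $N$ such that every $K_s$-free graph on $N$ vertices has a coclique of size $t$.
The \emph{bipartite Ramsey number} $\br(s,t)$ is the least $N$ such that every $K_{s,s}$-free bipartite graph with two classes of size $N$ has two $t$-sets, one in each class, with no edge between them.
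For fixed $s$, both grow as a power of $t$ with exponent of order $s$ \cite{Bradac,CR}.
Alon and Pudl\'ak \cite{AP} asked for an explicit construction showing $R(s,t)\geq t^{\Omega(s)}$, and there has been much recent progress on this question \cite{IM,Verbeken}.
The rank arguments used in this area bound cocliques, and give no information about two disjoint sets.
The same obstacle kept explicit bipartite Ramsey graphs at the $\sqrt N$ barrier in the diagonal case until the work of Pudl\'ak and R\"odl \cite{PR} and Barak et al.\ \cite{BKSSW}, more than twenty years after Frankl and Wilson \cite{FW} had gone far below it for cliques and cocliques.

In this paper, we overcome this obstacle for fixed $s$.
We give an explicit construction showing that
\[
 \br(s,t)\geq t^{\left(\frac12-o(1)\right)\frac{s}{\log_2 s}}
\]
for all $t\geq t_0(s)$, where the $o(1)$ term tends to $0$ as $s\to\infty$.
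To our knowledge, this is the first explicit bound on $\br(s,t)$ whose exponent is nearly linear in $s$.
It follows from Theorem \ref{Thm:Main}, which provides, for fixed $k$ and $L$, explicit graphs on $N$ vertices in which
\begin{itemize}
 \item any $v\leq L$ vertices span at most $kv$ edges,
 \item any two sets of at least $N^{(1+o(1))\log_2 k/k}$ vertices are joined by an edge.
\end{itemize}
For large $L$, no graph achieves this with an exponent below $\frac1{k+1}$.
A logarithmic factor therefore remains, and we do not reach the linear exponent that Alon and Pudl\'ak asked for.

A rank argument needs a diagonal, and two unrelated sets do not come with one.
We create it by hashing the vertices to generators of a symplectic polar space, and representing each vertex by points of its generator.
For a suitable hash function, the two sets share many generators.
Points of one generator are collinear, which supplies the diagonal.
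The rank bound then forces collinear points in different generators, and only such pairs are made into edges.

\paragraph{Overview.}
Section \ref{Sec:Prel} collects the tools that we need.
Section \ref{Sec:Known} describes the known constructions and their limits.
In Section \ref{Sec:New} we define our graphs and prove the two properties above.
Section \ref{Sec:Ramsey} gives the consequences for Ramsey problems in graphs and hypergraphs.

\section{Preliminaries}
\label{Sec:Prel}

All logarithms have base $2$.
We always write $q=2^h$ with $h\geq4$, and fix $\theta$ with $\FF_q=\FF_2(\theta)$.
Then
\[
 \Omega=\{1,\theta,\dots,\theta^{h-1}\}
\]
is a basis of $\FF_q$ over $\FF_2$.
In particular, $\theta$ has multiplicative order at least $h$.
The space of polynomials in $\FF_q[T]$ of degree less than $m$ is denoted by $V_m$.

\subsection{Joined graphs and explicit families}

\begin{df}
A graph is \emph{$t$-joined} if for any two sets $X,Y$ of at least $t$ vertices, not necessarily disjoint, some vertex of $X$ is adjacent to some vertex of $Y$.
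\end{df}

\begin{res}[\cite{KST}]
\label{Res:KST}
For fixed $2\leq s\leq s'$, a $K_{s,s'}$-free graph on $N$ vertices has $O(N^{2-1/s})$ edges.
\end{res}

In such a graph, half of the vertices have degree $O(N^{1-1/s})$.
If $c>0$ is small, then $\lceil cN^{1/s}\rceil$ of them have at most $N/2$ neighbours in total.
Hence, for large $N$ the graph is not $cN^{1/s}$-joined.
The same reasoning gives $\br(s,t)=O(t^s)$.

We call a family of graphs \emph{explicit} if a deterministic algorithm decides adjacency in the member with $N$ vertices in time polynomial in $\log N$.
This is also known as being strongly explicit.
We use the same term for uniform hypergraphs.
The next result provides a model of $\FF_q$ together with $\theta$.

\begin{res}[\cite{Shoup}]
\label{Res:Shoup}
An irreducible polynomial of degree $h$ over $\FF_2$ can be found deterministically in time polynomial in $h$.
\end{res}

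\subsection{Symplectic polar spaces}
\label{Sec:Symp}

Let $j$ and $r$ be positive integers.
We write the vectors of $\FF_q^{2jr}$ as $(u,u')$, where $u=(u_1,\dots,u_j)$ and $u'=(u'_1,\dots,u'_j)$ consist of $j$ blocks from $\FF_q^r$.
The alternating form
\[
 B\big((u,u'),(v,v')\big)=\sum_{i=1}^j (u_i\cdot v'_i-u'_i\cdot v_i)
\]
defines the polar space $\mathcal W(2jr-1,q)$.
For $\lambda\in\FF_q^j$, put
\[
 P_\lambda(u)=\big(u,(\lambda_1u_1,\dots,\lambda_ju_j)\big).
\]
Then
\begin{equation}
\label{Eq:Form}
 B\big(P_\lambda(u),P_\mu(v)\big)=\sum_{i=1}^j(\mu_i-\lambda_i)\,u_i\cdot v_i.
\end{equation}
In particular, the image of each map $P_\lambda$ is a generator.

We need a version for tuples of the $2$-rank bound on partial ovoids, see \cite{Smith,BM}.

\begin{lm}
\label{Lm:Rank}
Let $\Lambda$ be a finite set, and take vectors $p_{\lambda,b},p'_{\lambda,b}\in\FF_q^{2jr}$ for $\lambda\in\Lambda$ and $1\leq b\leq a$.
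Suppose that $B(p_{\lambda,b},p'_{\mu,b})=0$ holds for all $b$ if and only if $\lambda=\mu$.
Then $|\Lambda|\leq\big((2jr)^h+1\big)^a$.
\end{lm}

\begin{proof}
Fix $b$.
The matrix with entries $B(p_{\lambda,b},p'_{\mu,b})$ has rank at most $2jr$, and so do its images under the automorphisms of $\FF_q$.
Rank is submultiplicative under entrywise products, and $q-1=1+2+\dots+2^{h-1}$.
Hence, the matrix with entries $1-B(p_{\lambda,b},p'_{\mu,b})^{q-1}$ has rank at most $(2jr)^h+1$.
The entrywise product of these $a$ matrices is the identity matrix of order $|\Lambda|$.
\end{proof}

\subsection{Vectors in general position}

Polynomials with generic coefficients were used to avoid complete bipartite graphs in \cite{BBK}.
To make such coefficients explicit, we use the dimension argument of Shoup and Smolensky \cite{SS}.

\begin{df}
A \emph{program} is a sequence of elements of $\FF_q$, each of which is a parameter or a step.
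A \emph{parameter} may be any element.
A \emph{step} is $0$, $1$, or the sum, product, or quotient of two earlier terms.
The program \emph{computes} the elements that occur in it.
\end{df}

Suppose that a vector of $\FF_q^n$ satisfies a homogeneous linear system of rank $\rho$ whose coefficients have already been computed.
By Gaussian elimination, the vector can then be computed with $n-\rho$ further parameters, in a number of steps polynomial in the size of the system.

\begin{df}
\label{Df:U}
Let $m,L,n$ be positive integers.
For $x\in V_m$, let $\varphi(x)\in\FF_q^{mL^2}$ be the concatenation of the coefficient vectors of $1,x,\dots,x^{L-1}$, each padded with zeros to length $mL$.
Put $M=nmL^2$ and $D=\lfloor h^{1/M}\rfloor$.
Let $C$ be the $n\times mL^2$ matrix whose entries, read row by row, are
\[
 c_i=\theta^{D^{i-1}},\qquad i=1,\dots,M.
\]
Define $u_{m,L,n}:V_m\to\FF_q^n$ by $u_{m,L,n}(x)=C\varphi(x)$.
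\end{df}

\begin{lm}
\label{Lm:SS}
If $D>(2^{\tau+1}M)^{M-1}$, then no program with fewer than $M$ parameters and at most $\tau$ steps computes $c_1,\dots,c_M$.
\end{lm}

\begin{proof}
Suppose that such a program exists.
We may assume that it has exactly $M-1$ parameters, and that they come first.
We claim that after $i$ steps, all terms can be written as fractions $F/G$ with a common non-zero denominator, where $F$ and $G$ are polynomials over $\FF_2$ of degree at most $2^i$ evaluated at the parameters.
This is clear for $i=0$, and constants and sums preserve it.
For the product of $F/G$ and $F'/G$ we pass to the denominator $G^2$, and for their quotient to the denominator $GF'$.
In both cases the degrees at most double, which proves the claim.

Let $G$ be the final denominator, and consider the $D^M$ elements
\[
 G^{MD}c_1^{e_1}\cdots c_M^{e_M},\qquad 0\leq e_i<D.
\]
They equal $G^{MD}\theta^e$ with $0\leq e<D^M\leq h$, so they are linearly independent over $\FF_2$.
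Each of them is a polynomial over $\FF_2$ of degree at most $2^\tau MD$ in the parameters.
Therefore $D^M\leq(2^{\tau+1}MD)^{M-1}$, contrary to our assumption.
\end{proof}

\begin{lm}
\label{Lm:General}
Fix $m,L,n,\tau$, let $h$ be sufficiently large, and write $u=u_{m,L,n}$.
Take distinct $x_1,\dots,x_v\in V_m$ with $v\leq L$.
If a program with at most $\tau$ steps computes the coefficients of $x_1,\dots,x_v$ and the entries of $u(x_1),\dots,u(x_v)$, then it has at least $vn$ parameters.
\end{lm}

\begin{proof}
Let $W$ and $U=CW$ be the matrices with columns $\varphi(x_l)$ and $u(x_l)$, respectively.
A relation $\sum_l\alpha_l\varphi(x_l)=0$ means that $\sum_l\alpha_lx_l^e=0$ for all $e<L$.
The Vandermonde determinant over $\FF_q(T)$ shows that all $\alpha_l$ vanish.
Hence, some $v$ rows of $W$ form an invertible matrix $W_1$.
Let $W_2$ consist of the other rows, and split the columns of $C$ into $C_1$ and $C_2$ accordingly.
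Then
\[
 C_1=(U-C_2W_2)W_1^{-1}.
\]
Extend the program by computing $W$, adding the $M-vn$ entries of $C_2$ as parameters, and computing $C_1$ from this formula.
The new program computes $C$, in a number of steps bounded independently of $h$.
For large $h$, it has at least $M$ parameters by Lemma \ref{Lm:SS}.
\end{proof}

\section{The known explicit constructions}
\label{Sec:Known}

\subsection{Constructions based on eigenvalues}

Consider a $d$-regular graph on $N$ vertices whose non-trivial eigenvalues are at most $\lambda$ in absolute value.
By the expander mixing lemma, it is $t$-joined for all $t>N\lambda/d$.
For example, take the orthogonality graph on the anisotropic points of an elliptic or hyperbolic quadric in projective dimension $n$ and odd characteristic.
It is $K_{n+2}$-free, and the spectrum found in \cite{ADB} shows that it is $O(N^{\frac12+\frac1{2n}})$-joined.
Optimal $K_4$-free graphs for this approach were recently found by Han, Ihringer, and Van Maldeghem \cite{HIVM}.
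If $d\leq N/2$, then $\lambda\geq\sqrt{d/2}$, so $N\lambda/d\geq\sqrt N$.
Thus, the approach cannot give more than $t^2$ vertices.

\subsection{Constructions based on rank}

Alon and Pudl\'ak \cite{AP} obtained an explicit lower bound on $R(s,t)$ with exponent of order $\sqrt{\log s/\log\log s}$.
Bamberg, Bishnoi, Ihringer, and Ravi \cite{BBIR} linked Ramsey numbers to $p$-rank bounds in polar spaces.
Ihringer and Mattheus \cite{IM} used the $2$-rank of the point-hyperplane incidence matrix to reach an exponent of order $\log s/\log\log s$.
Further bounds, from polynomial families of incident flags, are due to Verbeken \cite{Verbeken}.
These papers are the closest to ours.
In particular, we take from \cite{BBIR,IM} the strategy of choosing a clique-free set inside a geometry whose cocliques are bounded by a rank argument.

A rank bound does not by itself make a graph joined.
The cocliques of the collinearity graph of $\mathcal W(2n-1,q)$ have at most $q^{\log(2n)}+1$ points.
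On the other hand, suppose that $B(e,f)=1$ and that $U$ is a generator of $\langle e,f\rangle^\perp$.
Then $e+U$ and $f+U$ give two sets of $q^{n-1}$ points with no edge between them.

\subsection{Constructions based on extractors}

Wigderson and Zuckerman \cite{WZ} used extractors to build sparse joined graphs beyond the eigenvalue bound, without excluding a fixed subgraph.
Two-source dispersers and extractors \cite{BKSSW,BRSW,CZ,Li23} give very good bipartite Ramsey graphs in the diagonal case.
For fixed $s$, Result \ref{Res:KST} demands polynomially small density, which calls for an extractor with exponentially small error.
Li \cite{Li26} has very recently constructed such extractors for every constant entropy rate.
We expect that they can be thinned out to give exponents tending to infinity with $s$, at a speed governed by the dependence of the error on the rate.
We do not use these results.

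\section{Joined graphs from symplectic polar spaces}
\label{Sec:New}

Fix integers $k\geq1$, $L\geq1$, and $a\geq5$.
Put
\[
 m=(a-4)k,\qquad r=am+2k,
\]
and let $j$ be the least positive integer with
\begin{equation}
\label{Eq:J}
 j\geq a\log(2jr)+1.
\end{equation}
Put $n=ajr$ and $u=u_{m,L,n}$.
We cut $u(x)$ into $a$ vectors $u_b(x)\in\FF_q^{jr}$, and each $u_b(x)$ into $j$ blocks $u_{b,i}(x)\in\FF_q^r$.
In this section, $h$ is always sufficiently large in terms of $k$, $L$, and $a$.

For $z,w\in\FF_q$, define the linear maps
\begin{align*}
 \ev_z&:V_m\to\FF_q^{j+1}:x\mapsto\big(x(z),x(\theta z),\dots,x(\theta^jz)\big),\\
 \pr_w&:\FF_q^{j+1}\to\FF_q^j:(y_0,\dots,y_j)\mapsto(y_1-wy_0,\,y_2-w^2y_0,\,\dots,\,y_j-w^jy_0).
\end{align*}
A \emph{seed} is a pair $\sigma=(z,w)\in\FF_q\times\Omega$, and its \emph{hash function} is $\pi_\sigma=\pr_w\circ\ev_z$.

\begin{df}
\label{Df:Graph}
The graph $\Gamma$ has vertex set $V_m$.
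Two vertices $x$ and $y$ are adjacent if there is a seed $\sigma$ such that $\lambda=\pi_\sigma(x)$ and $\mu=\pi_\sigma(y)$ are different, and
\[
 B\big(P_\lambda(u_b(x)),P_\mu(u_b(y))\big)=0\qquad\text{for }b=1,\dots,a.
\]
\end{df}

This relation is symmetric and has no loops.

\begin{lm}
\label{Lm:Explicit}
Adjacency in $\Gamma$ can be decided deterministically in time polynomial in $h$.
\end{lm}

\begin{proof}
By Result \ref{Res:Shoup}, we can construct $\FF_q$ and evaluate $u$ in this time.
Fix $x$, $y$, and one of the $h$ elements $w\in\Omega$.
The coordinates of $\pi_{(z,w)}(y-x)$ are polynomials $\delta_1(z),\dots,\delta_j(z)$ of degree less than $m$.
By \eqref{Eq:Form}, the equations in Definition \ref{Df:Graph} read $\Phi_b(z)=0$, where each $\Phi_b$ is a known linear combination of the $\delta_i$.
So a suitable $z$ exists if and only if the $\Phi_b$ have more common roots in $\FF_q$ than the $\delta_i$.
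A list of polynomials has $q$ common roots if all its members are zero.
Otherwise, the number of common roots is the degree of their greatest common divisor with $z^q-z$, which is found by repeated squaring and Euclid's algorithm.
\end{proof}

\subsection{The hash functions}

We show that a large set has an almost full image under a suitable hash function.
The first lemma adapts the analysis of the Reed--Solomon condenser of Guruswami, Umans, and Vadhan \cite{GUV}, which builds on \cite{GR}.
Put
\[
 c=\big(16m(j+1)\big)^{-(j+2)}.
\]

\begin{lm}
\label{Lm:Ev}
If $X\subseteq V_m$ and $|X|\geq q^{j+1}$, then $|\ev_z(X)|\geq cq^{j+1}$ for all but at most $q/8$ elements $z\in\FF_q$.
\end{lm}

\begin{proof}
Let $Z$ be the set of exceptional $z$, and suppose that $|Z|>q/8$.
Put $E=\lceil q/(16m(j+1))\rceil$.
Consider the polynomials $Q(T,Y_0,\dots,Y_j)$ over $\FF_q$ of degree less than $q/16$ in $T$ and less than $E$ in each $Y_i$.
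They form a space of dimension $\frac q{16}E^{j+1}>cq^{j+2}$.
There are fewer than $cq^{j+2}$ points $(z,\ev_z(x))$ with $z\in Z$ and $x\in X$, so some non-zero $Q$ vanishes on all of them.
For each $x\in X$ we then have
\begin{equation}
\label{Eq:Identity}
 Q\big(T,x(T),x(\theta T),\dots,x(\theta^jT)\big)=0,
\end{equation}
since the left-hand side vanishes on $Z$ and has degree less than $\frac q{16}+(j+1)(E-1)m<\frac q8$.

Choose $\xi$ in the algebraic closure of $\FF_q$ with $\xi^{q-1}=\theta$.
Then $\xi^{q^i}=\theta^i\xi$ for all $i$.
Hence, $x(\theta^i\xi)=x(\xi)^{q^i}$ for all $x\in V_m$.
Moreover, the degree of $\xi$ over $\FF_q$ equals the order of $\theta$, which is at least $h\geq m$.
Thus, $x\mapsto x(\xi)$ is injective on $V_m$.

Divide $Q$ by the highest possible power of the minimal polynomial of $\xi$ in $\FF_q[T]$.
This preserves \eqref{Eq:Identity}, so we may assume that $Q(\xi,Y_0,\dots,Y_j)\neq0$.
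Since $E\leq q$, the univariate polynomial $Q(\xi,Y,Y^q,\dots,Y^{q^j})$ is then non-zero and has degree less than $q^{j+1}$.
By \eqref{Eq:Identity}, it has the $|X|$ roots $x(\xi)$, a contradiction.
\end{proof}

\begin{lm}
\label{Lm:Pr}
If $S\subseteq\FF_q^{j+1}$ and $|S|\geq cq^{j+1}$, then $|\pr_w(S)|\geq\frac34q^j$ for all but at most $4j/c$ elements $w\in\FF_q$.
\end{lm}

\begin{proof}
Let $f$ be the characteristic function of $S$, and let $\alpha\geq c$ be its mean.
Write $f(y)=\sum_\eta\hat f(\eta)(-1)^{\Tr(\eta\cdot y)}$, where $\Tr$ is the trace to $\FF_2$.
By Parseval's identity, $\sum_\eta\hat f(\eta)^2=\alpha$.

The kernel of $\pr_w$ is spanned by $d_w=(1,w,\dots,w^j)$.
Let $f_w$ be obtained by averaging $f$ over the cosets of this kernel.
The variance of $f_w$ is the sum of $\hat f(\eta)^2$ over all $\eta\neq0$ with $\eta\cdot d_w=0$.
Each $\eta\neq0$ satisfies this equation for at most $j$ values of $w$.
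Hence, the variances of all the $f_w$ add up to at most $j\alpha$.

If $|\pr_w(S)|<\frac34q^j$, then $f_w$ vanishes on more than a quarter of the space, so its variance exceeds $\alpha^2/4$.
This happens for at most $4j/\alpha\leq4j/c$ values of $w$.
\end{proof}

\subsection{Edges between large sets}

The next proposition uses no property of the map $u$.

\begin{prop}
\label{Prop:Joined}
The graph $\Gamma$ is $q^{j+1}$-joined.
\end{prop}

\begin{proof}
Take $X,Y\subseteq V_m$ of size at least $q^{j+1}$.
By Lemma \ref{Lm:Ev}, there is a $z$ for which both $\ev_z(X)$ and $\ev_z(Y)$ have size at least $cq^{j+1}$.
Since $|\Omega|=h>8j/c$, Lemma \ref{Lm:Pr} gives a seed $\sigma=(z,w)$ for which both $\pi_\sigma(X)$ and $\pi_\sigma(Y)$ have size at least $\frac34q^j$.
Their intersection $\Lambda$ has size at least $\frac12q^j$.

For each $\lambda\in\Lambda$, choose $x_\lambda\in X$ and $y_\lambda\in Y$ with $\pi_\sigma(x_\lambda)=\pi_\sigma(y_\lambda)=\lambda$.
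Put
\[
 p_{\lambda,b}=P_\lambda(u_b(x_\lambda)),\qquad p'_{\lambda,b}=P_\lambda(u_b(y_\lambda)).
\]
By \eqref{Eq:Form}, $B(p_{\lambda,b},p'_{\lambda,b})=0$ for all $\lambda$ and $b$.
If $\lambda\neq\mu$ and $B(p_{\lambda,b},p'_{\mu,b})=0$ for all $b$, then $x_\lambda$ is adjacent to $y_\mu$.
So if there is no edge between $X$ and $Y$, then Lemma \ref{Lm:Rank} applies.
Together with \eqref{Eq:J}, it gives
\[
 \tfrac12q^j\leq\big((2jr)^h+1\big)^a\leq2^aq^{a\log(2jr)}\leq2^aq^{j-1}.
\]
This is false for $q>2^{a+1}$.
\end{proof}

\subsection{Edges within small sets}

Every edge imposes $a$ linear equations on the values of $u$, while its seed takes only two parameters to describe.
We will see that too many edges would contradict Lemma \ref{Lm:General}.
All programs in this subsection have a number of steps bounded by a polynomial in $k$, $L$, and $a$.

\begin{lm}
\label{Lm:Span}
Take distinct $x_1,\dots,x_g\in V_m$ with $g\leq\min\{2k,L\}$.
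For all $b$ and $i$, the vectors $u_{b,i}(x_1),\dots,u_{b,i}(x_g)$ span a space of dimension at least $\left(1-\frac1a\right)g$.
\end{lm}

\begin{proof}
Let $\rho$ be this dimension, and choose a basis among the $g$ vectors.
Take as parameters
\begin{itemize}
 \item the $gm$ coefficients of the $x_l$,
 \item the $g(n-r)$ entries of the $u(x_l)$ outside the block $(b,i)$,
 \item the $\rho r$ entries of the basis vectors,
 \item the $(g-\rho)\rho$ coordinates of the other vectors $u_{b,i}(x_l)$ in this basis.
\end{itemize}
These $gn+gm-(g-\rho)(r-\rho)$ parameters suffice to compute all $x_l$ and $u(x_l)$.
By Lemma \ref{Lm:General}, $(g-\rho)(r-\rho)\leq gm$.
Since $r-\rho\geq r-2k=am$, we find that $g-\rho\leq g/a$.
\end{proof}

\begin{lm}
\label{Lm:System}
Take $x_1,\dots,x_g$ as in Lemma \ref{Lm:Span}, and non-zero vectors $\delta^{(1)},\dots,\delta^{(g)}\in\FF_q^j$.
For every $b$, the linear system
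\[
 \sum_{i=1}^j\delta^{(l)}_i\,u_{b,i}(x_l)\cdot U_i=0,\qquad l=1,\dots,g,
\]
in the unknowns $U_1,\dots,U_j\in\FF_q^r$ has rank at least $\left(1-\frac1a\right)g$.
\end{lm}

\begin{proof}
Let $I_i$ be the set of indices $l$ for which the first non-zero coordinate of $\delta^{(l)}$ is in position $i$.
If we group the equations according to $I_1,\dots,I_j$, then the coefficient matrix is block upper triangular.
The rows of its $i$th diagonal block are non-zero multiples of the vectors $u_{b,i}(x_l)$ with $l\in I_i$.
By Lemma \ref{Lm:Span}, this block has rank at least $\left(1-\frac1a\right)|I_i|$.
The rank of the system is at least the sum of the ranks of the diagonal blocks.
\end{proof}

\begin{prop}
\label{Prop:Sparse}
Any $v\leq L$ vertices of $\Gamma$ span at most $kv$ edges.
\end{prop}

\begin{proof}
Take a counterexample with $v$ minimal, and let $H$ be a subgraph on these vertices with exactly $e=kv+1$ edges.
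A subgraph of $H$ on $v'\geq1$ vertices has at most $kv'+1$ edges, and hence a vertex of degree at most $2k$.
Indeed, this is trivial for $v'\leq2$, and otherwise the average degree is less than $2k+1$.
We can therefore order the vertices of $H$ so that each vertex $y$ has $g_y\leq2k$ earlier neighbours.

For every edge of $H$, choose a seed as in Definition \ref{Df:Graph}.
We build a program, starting with the following parameters: the $vm$ coefficients of the vertices, the two entries of each seed, and $\theta$.
These are at most $vm+3e$ parameters.
From them we compute, for each edge $xy$ with seed $\sigma$, the non-zero vector $\pi_\sigma(y)-\pi_\sigma(x)$.

Now compute the vectors $u(y)$ in the chosen order.
By \eqref{Eq:Form}, the edges from $y$ to its earlier neighbours say that $u_b(y)$ satisfies a system as in Lemma \ref{Lm:System}, whose coefficients have already been computed.
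Hence, $u_b(y)$ needs at most $jr-\left(1-\frac1a\right)g_y$ new parameters.
Summing over $b$, the vector $u(y)$ needs at most $n-(a-1)g_y$.
Since $\sum_yg_y=e$, the total number of parameters is at most
\[
 vm+3e+vn-(a-1)e=vn+(a-4)(kv-e)<vn.
\]
This contradicts Lemma \ref{Lm:General}.
\end{proof}

\subsection{The choice of parameters}

Let $k\geq4$, put $\ell=\lceil\log k\rceil$, and take $a=\ell+4$.
Then $m=\ell k$ and $r=O(\ell^2k)$.
For large $k$, the integer $2a\ell$ satisfies \eqref{Eq:J}, so $j\leq2a\ell$.
The minimality of $j$ then gives
\[
 j\leq a\log(2jr)+2=a\big(\log k+O(\log\log k)\big).
\]
Together with \eqref{Eq:J}, this shows that
\[
 \eps_k:=\frac{j+2}m=\frac{\log k+O(\log\log k)}k.
\]
Given a large integer $N$, let $h$ be minimal with $2^{hm}\geq N$.
Then $q^{j+1}\leq2^{j+1}N^{(j+1)/m}\leq N^{\eps_k}$.
Take the subgraph of $\Gamma$ induced on the first $N$ vertices in lexicographic order.
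Lemma \ref{Lm:Explicit} and Propositions \ref{Prop:Joined} and \ref{Prop:Sparse} carry over to this subgraph, and we arrive at our main theorem.

\begin{thm}
\label{Thm:Main}
Fix integers $k\geq4$ and $L\geq1$.
There is an explicit family of graphs, one on $N$ vertices for every sufficiently large $N$, such that
\begin{enumerate}
 \item any $v\leq L$ vertices span at most $kv$ edges,
 \item the graph is $N^{\eps_k}$-joined, where $\eps_k=\frac{\log k+O(\log\log k)}{k}$ does not depend on $L$.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
 \item If $L>(k+1)^2$, then property (1) excludes $K_{k+1,\,k(k+1)+1}$.
 By the discussion after Result \ref{Res:KST}, $\eps_k$ cannot be replaced by a number below $\frac1{k+1}$, even for non-explicit graphs.
 \item The threshold for $N$ is large.
 It comes from Lemma \ref{Lm:SS}, and our proof requires $\log\log N$ to exceed a polynomial in $k$ and $L$.
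\end{enumerate}
\end{rmk}

\section{Ramsey-type problems}
\label{Sec:Ramsey}

\subsection{Graphs}

The \emph{density} $\rho(H)$ of a graph $H$ is the largest ratio of edges to vertices among its non-empty subgraphs.

\begin{thm}
\label{Thm:Ramsey}
\begin{enumerate}
 \item Let $H$ be a fixed graph of density $\rho>4$.
 For all sufficiently large $t$, there is an explicit $H$-free $t$-joined graph with at least $t^{(1-o(1))\rho/\log\rho}$ vertices, where $o(1)\to0$ as $\rho\to\infty$.
 \item For fixed $s\geq9$ and all sufficiently large $t$, an explicit bipartite graph shows that
 \[
  \br(s,t)\geq t^{\left(\frac12-o(1)\right)\frac s{\log s}},
 \]
 where $o(1)\to0$ as $s\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{Thm:Main} with $k=\lceil\rho\rceil-1$, with $L$ the order of $H$, and with $N$ the largest even integer not exceeding $t^{1/\eps_k}$.
The graph is $H$-free since $k<\rho$, and it is $t$-joined.
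This proves (1).
For (2), take $H=K_{s,s}$, which has density $s/2$.
Split the vertex set into two halves and keep the edges between them.
\end{proof}

\begin{rmk}
\begin{enumerate}
 \item Taking $H=K_s$ gives the same asymptotic exponent for $R(s,t)$.
 We do not claim this consequence as new, see \cite{Verbeken} for recent bounds.
 \item The construction is inefficient for small $s$.
 For instance, $k=64$ and $a=20$ give $m=1024$ and $j=487$, and hence $\br(129,t)=\Omega(t^{2.09})$.
 \item For $L\geq4k+2$, any two sets of at least $N^{\eps_k}$ vertices have both an edge and a non-edge between them.
 So we also recover two-source dispersers for every constant entropy rate, first constructed in \cite{BKSSW}, without using sum-product estimates.
\end{enumerate}
\end{rmk}

Alon and Krivelevich \cite{AK} introduced their graphs to find explicit $K_s$-free graphs in which every large set contains a smaller clique.
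Our graphs have this property in a multipartite form.

\begin{prop}
Fix $s\geq10$ and $p\geq2$.
For all sufficiently large $N$, there is an explicit $K_s$-free graph on $N$ vertices in which any sets $X_1,\dots,X_p$ of size at least $N^{(2+o(1))p\log s/s}$ contain pairwise adjacent vertices $x_i\in X_i$.
Here $o(1)\to0$ as $s\to\infty$.
\end{prop}

\begin{proof}
Use Theorem \ref{Thm:Main} with $k=\lfloor s/2\rfloor-1$ and $L=s$, and put $t=\lceil N^{\eps_k}\rceil$.
If $|X|\geq2t$, then fewer than $t$ vertices have fewer than $|X|/(2t)$ neighbours in $X$.
Otherwise, $t$ such vertices would have no neighbour in at least half of $X$.

We show by induction on $p$ that sets of size at least $p(2t)^{p-1}$ suffice.
This is trivial for $p=1$.
For $p\geq2$ we have $|X_1|>(p-1)t$, so some $x_1\in X_1$ has at least $p(2t)^{p-2}$ neighbours in each of $X_2,\dots,X_p$.
Apply the induction hypothesis to these sets of neighbours.
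Finally, $p(2t)^{p-1}\leq N^{p\eps_k}$ for large $N$.
\end{proof}

\subsection{Hypergraphs}

\begin{thm}
\label{Thm:Hyper}
Fix integers $d\geq3$, $k\geq4$, and $L\geq1$.
For all sufficiently large $N$, there is an explicit $d$-uniform hypergraph on $N$ vertices such that
\begin{enumerate}
 \item any $v\leq L$ vertices span at most $kv$ edges,
 \item for any $d$ pairwise disjoint sets of at least $N^{(\log k+O_d(\log\log k))/k}$ vertices, some edge meets all of them.
\end{enumerate}
\end{thm}

\begin{proof}
Take $a=\lceil\log k\rceil+4$ and $m=(a-4)k$ as before.
Put $r=a(d-1)m+2kd$, define $j$ by \eqref{Eq:J}, and put $n=ajr$ and $u=u_{(d-1)m,\,2kL+2,\,n}$.
For $x\in V_m$ and $Z=(z_1,\dots,z_{d-2})\in V_m^{d-2}$, write
\[
 [x,Z]=x+T^mz_1+\dots+T^{(d-2)m}z_{d-2}\in V_{(d-1)m}.
\]
Let $\Gamma_Z$ be the graph on $V_m$ from Definition \ref{Df:Graph}, with $u([x,Z])$ in place of $u(x)$.
A $d$-subset of $V_m$ is an edge if it can be ordered as $(x,y,Z)$ with $x$ adjacent to $y$ in $\Gamma_Z$.
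The proofs of Lemma \ref{Lm:Explicit} and Proposition \ref{Prop:Joined} apply to each $\Gamma_Z$.
Hence, the hypergraph is explicit, and any $d$ pairwise disjoint sets of size $q^{j+1}$ are all met by some edge.
Passing to $N$ vertices as in Theorem \ref{Thm:Main} gives (2).

For each $Z$, Lemmas \ref{Lm:Span} and \ref{Lm:System} hold for the vectors $u([x_l,Z])$ when $g\leq\min\{2kd,2kL+2\}$.
Indeed, the polynomials now cost at most $g(d-1)m$ parameters, and $r-\rho\geq a(d-1)m$.

Suppose that (1) fails.
Take $v$ minimal, and take $e=kv+1$ edges on $v$ vertices.
Choose an ordering $(x,y,Z)$ and a seed for each of these edges, and let $H_Z$ be the graph formed by the pairs $xy$ that occur with a given $Z$.
Any $v'\geq1$ vertices of $H_Z$ span at most $k(v'+d-2)+1\leq kdv'$ of its edges.
So $H_Z$ has an ordering in which every vertex has at most $2kd$ earlier neighbours.

Let $\mathcal X$ be the set of all polynomials $[x,Z]$ with $x$ on an edge of $H_Z$.
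Then $|\mathcal X|\leq2e\leq2kL+2$.
The $v$ vertices, the seeds, and $\theta$ take at most $vm+3e$ parameters, which include the coefficients of all elements of $\mathcal X$.
Treating each $H_Z$ as in the proof of Proposition \ref{Prop:Sparse}, we compute $u$ on $\mathcal X$ with a total of at most
\[
 vm+3e+|\mathcal X|n-(a-1)e<|\mathcal X|n
\]
parameters.
This contradicts Lemma \ref{Lm:General}.
\end{proof}

Taking $k=\lceil s^{d-1}/d\rceil-1$ and $L=ds$ excludes the complete $d$-partite hypergraph with classes of size $s$.
For fixed $d$, the exponent in (2) is then $O(\log s/s^{d-1})$.
Erd\H os \cite{Erdos} showed that every hypergraph without this configuration has edge density $O(N^{-1/s^{d-1}})$.
Considering random disjoint sets, we see that the exponent cannot be less than $1/(ds^{d-1})$.
Thus, in every uniformity the exponent of our construction is optimal up to a factor $O(\log s)$.
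Whether an explicit construction can avoid this factor remains open.

\end{document}
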